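# The Dirac Operator and Collapse along Arbitrary Group Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammann and Bär determined the behavior of the Dirac spectrum when the orbits of a free circle action, all of the same length, are shrunk to points. We remove every hypothesis on the action. Under the Cheeger deformation along a compact connected group, bounded eigenvalues exist exactly when the group is a torus whose action lifts to the spin structure. They converge, at the optimal rate, to the eigenvalues of the Dirac operator on the regular part of the orbit space, and this operator is essentially self-adjoint. For circle actions we also shorten the orbits in an arbitrary manner. The invariant part of the spectrum always converges. Without fixed points the rest diverges, with no condition on the gradient of the orbit length. An example on $S^5$ shows that this divergence can fail if there are fixed points.

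**Mathematics Classification:** 58J50, 53C27, 53C23, 57S15

## 0. Introduction

Let the circle act freely and isometrically on a closed spin manifold $M$, with orbits of constant length $2\pi\ell$. Ammann and Bär [AB, Theorems 4.1 and 4.5] proved that, as $\ell\to0$, the Dirac eigenvalues in the Fourier mode $k\neq0$ grow like $|k|/\ell$ in absolute value. The mode $k=0$ occurs only for projectable spin structures, and its eigenvalues converge to those of the base. The table lists the extensions closest to this paper.

| Setting | Hypotheses | Reference |
|---|---|---|
| free circle actions, variable length | $\Vert\ell\,d\omega\Vert_\infty\to0$ and $\limsup\Vert\operatorname{grad}\ell\Vert_\infty<1$ (or $<1/2$ if nonprojectable) | [Am] |
| Riemannian flows | no zeros; for divergence, tautness and a bounded logarithmic derivative of the rescaling | [HR] |
| general sequences | bounded diameter and two-sided sectional curvature bounds | [Lo], [Ro1], [Ro2] |

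None of these results covers the collapse along a circle action with a fixed point. There the curvature blows up, the orbit space is in general singular, and the zero order term that is negligible in [AB] need no longer be bounded.

We treat all isometric actions of compact connected groups. The orbits are shrunk by the Cheeger deformation $g_\varepsilon$, which in the setting of [AB] is their family of metrics up to a change of parameter. Sections 1 and 2 contain the background.

Section 3 contains two eigenvalue estimates. The first (Theorem 3.1) holds for every Killing field and involves only its maximal length and the scalar curvature. The second removes the gradient conditions from the theorems of [Am] (Corollary 3.3).

Section 4 contains the main result (Theorem 4.1). For a torus action with arbitrary isotropy groups, the eigenvalues of weight $k\ne0$ are $\pm|k|/\varepsilon+O(\varepsilon)$. Those of weight zero are $\mu_j+O(\varepsilon)$, where the $\mu_j$ come from the Dirac operator on the regular part of the orbit space. Both error terms are optimal. The key point is that projectability forces the scalar curvature to be large near the singular orbits, which gives a uniform Hardy inequality. The uniformity in $j$ proved in [AB] persists for finite isotropy groups, but an example on $S^4$ shows that it is false in general. For nonabelian groups all eigenvalues diverge at least like $1/\varepsilon$ (Theorem 4.2). We do not determine the leading coefficient in that case.

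In the last two sections we return to the circle and allow any shortening of the orbits, with no control on derivatives. The invariant eigenvalues still converge at the same rate. The others diverge if there are no fixed points or if the scalar curvature is bounded below (Theorem 5.1). One would like to drop this last alternative, but Theorem 6.1 shows that this is impossible.

The splitting of the Dirac operator that we use is that of [AB] and [Am]; see also [Lo], and [KS] for principal strata. For isolated conical singularities, essential self-adjointness is governed by Chou's criterion [Ch]. Related questions for the signature operator on semi-free circle quotients are studied in [Or].

## 1. Review of Equivariant Spin Geometry

Throughout, $(M,g)$ is a closed connected Riemannian spin manifold on which a nontrivial compact connected Lie group $G$ acts effectively and isometrically. We fix an invariant inner product on $\mathfrak g$. For $\xi\in\mathfrak g$ let $\xi_M$ be the Killing field and $\xi^\flat=g(\xi_M,\cdot)$.

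All spinors may be twisted by a Hermitian $G$-bundle $E$ with an invariant metric connection satisfying $\nabla^E_{\xi_M}=\mathcal L_\xi$. For a free action these are the pull-backs from the base, as in [AB]. The curvature satisfies $R^E(\xi_M,\cdot)=0$. Unless stated otherwise, constants $c,C>0$ depend only on these data.

Clifford multiplication by vectors and forms is denoted by $\gamma$, with $\gamma(X)^2=-|X|^2$. We use the Schrödinger–Lichnerowicz formula [LM] and Kosmann's formula for a Killing field $K$ (see [BG]):
$$D^2=\nabla^*\nabla+\mathcal R,\qquad \mathcal R=\tfrac14\operatorname{scal}+\gamma(R^E),\tag{1.1}$$
$$\nabla_K=\mathcal L_K+\tfrac14\gamma(dK^\flat).\tag{1.2}$$
Sorting the Christoffel terms by Clifford degree gives, in any local orthonormal frame,
$$D=\sum_j\gamma(e_j)\Big(\partial_{e_j}+\tfrac12\operatorname{div}e_j\Big)-\tfrac14\gamma\Big(\sum_je^j\wedge de^j\Big),\tag{1.3}$$
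where $\partial$ includes the connection of $E$.

Now let $G=T=\mathfrak t/\Lambda$ be a torus of dimension $r$. We always assume $n:=\dim M-r\ge1$, since otherwise $M$ is a flat torus consisting of one orbit. The group $\mathfrak t$ acts on spinors, and $\Lambda$ acts by a character with values $\pm1$. The spin structure is *projectable* if this character is trivial. There is a $D$-invariant decomposition
$$L^2(\Sigma M\otimes E)=\bigoplus_kV_k,\qquad \mathcal L_\xi=i\langle k,\xi\rangle\ \text{ on }V_k.$$
The *weights* $k$ run through a translate of a lattice in $\mathfrak t$, which contains $0$ exactly in the projectable case. For $S^1=\mathbb R/2\pi\mathbb Z$ it is $\mathbb Z$ or $\mathbb Z+\frac12$.

Let $M_0$ be the open dense set where $T$ acts freely. Since $T$ preserves the orientation, $M\setminus M_0$ is a finite union of closed submanifolds of codimension at least two. Let $\pi:M_0\to N:=M_0/T$ be the projection and $g_N$ the quotient metric, which is in general incomplete. Let $\omega$ be the $\mathfrak t$-valued connection form whose kernel is orthogonal to the orbits.

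We call a smooth invariant metric $g'$ on $M$ *adapted* if
$$g'=\pi^*g_N+|W\omega|^2\quad\text{on }M_0,$$
where $W$ is a function on $N$ with values in the positive symmetric endomorphisms of $\mathfrak t$. For an orthonormal basis $\xi_a$ of $\mathfrak t$, the fields $e_a=(W^{-1}\xi_a)_M$ form an orthonormal vertical frame, with dual forms $e^a=\langle W\omega,\xi_a\rangle$. These frames identify the spinor bundles of all adapted metrics over $M_0$.

Spinors of weight $k$ on $M_0$ are then the sections of a bundle $S_k\to N$ independent of $W$. Put $\mathcal C_k=C_c^\infty(N,S_k)$ and $\gamma(\xi)=\sum_a\langle\xi,\xi_a\rangle\gamma(e_a)$ for $\xi\in\mathfrak t$. Let $\mathcal D_k$ be the Dirac operator on $S_k$ defined by $g_N$, $\omega$ and $\nabla^E$. It is symmetric on $\mathcal C_k$ and anticommutes with $\gamma(\xi)$ for constant $\xi$.

In the projectable case $N$ inherits a spin structure and a twisted Dirac operator $D^N$. Restricting the spinor module to the Clifford algebra of $\mathbb R^n$ shows that
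$$\mathcal D_0\cong\begin{cases}2^{[r/2]}\text{ copies of }D^N,&n\text{ even},\\ 2^{[(r-1)/2]}\text{ copies of }D^N\oplus(-D^N),&n\text{ odd}.\end{cases}\tag{1.4}$$

**Lemma 1.1.** *The Dirac operator of an adapted metric, restricted to $V_k$, is unitarily equivalent to the closure of*
$$\mathcal D_k+i\gamma(W^{-1}k)+B_W\quad\text{on }\mathcal C_k,\qquad B_W=-\tfrac14\gamma\Big(\sum_ae^a\wedge de^a\Big).$$

**Proof.** Apply (1.3) to the $e_a$ and the horizontal lift of an orthonormal frame of $N$. The $e_a$ are divergence free, and $\partial_{e_a}=i\langle W^{-1}k,\xi_a\rangle$ on $V_k$. The divergence of the lift of $X$ is $\operatorname{div}_NX+X(\log\det W)$. Multiplication by $(\operatorname{vol}(T)\det W)^{1/2}$ is a unitary map $V_k\to L^2(N,S_k)$, and it removes the second summand. This gives the formula.

Submanifolds of codimension at least two have zero capacity. Hence smooth spinors with compact support in $M_0$ are dense in $H^1(M)$. Projecting to $V_k$ shows that $\mathcal C_k$ is a core. $\square$

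We use this identification from now on. For the circle, with generator $K$, the function $W$ is $\ell=|K|_{g'}$. With the self-adjoint involution $\Gamma=i\gamma(K/\ell)$, the operator in the lemma is
$$\mathcal D_k+\Gamma\Big(\frac k\ell+\frac{i\ell}4\gamma(d\omega)\Big).\tag{1.5}$$

## 2. Review of Cheeger Deformations

Let $0<\varepsilon\le1$. Give $M\times G$ the metric $g+\varepsilon^2\langle\cdot,\cdot\rangle$. The *Cheeger deformation* $g_\varepsilon$ is the metric on $M$ for which $(x,a)\mapsto a^{-1}x$ is a Riemannian submersion [Cg], [Zi]. On covectors,
$$|\beta|^2_{g_\varepsilon}=|\beta|_g^2+\varepsilon^{-2}\sum_a\beta((\xi_a)_M)^2.$$
In particular $|\xi_M|_{g_\varepsilon}\le\varepsilon|\xi|$, and the norm of $R^E$ does not depend on $\varepsilon$. We write $D_\varepsilon$ and $\operatorname{scal}_\varepsilon$ for the Dirac operator and the scalar curvature.

Identify $T_{(x,1)}(M\times G)$ isometrically with $T_xM\oplus\mathfrak g$. The vertical vectors of the submersion are then
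$$\hat\xi=(\xi_M(x),\varepsilon\xi),\qquad\xi\in\mathfrak g.$$
Let $h=(v,\eta)$ and $h'=(v',\eta')$ be orthonormal and horizontal. By O'Neill's formula, the corresponding sectional curvature of $g_\varepsilon$ is the sum of a bounded term from $(M,g)$, the term $|[\eta,\eta']|^2/4\varepsilon^2$ from $G$, and $\frac34|[h,h']^{\rm vert}|^2$. Moreover,
$$\langle[h,h'],\hat\xi\rangle=-d\xi^\flat(v,v')\pm\langle\xi,[\eta,\eta']\rangle,\qquad|\hat\xi|\ge\varepsilon|\xi|.$$
Hence there is a constant $C_0$ such that
$$6\,(\operatorname{scal}_\varepsilon(x)+C_0)\ \ge\ \frac{|[\eta,\eta']|^2}{\varepsilon^2}+\frac{d\xi^\flat(v,v')^2}{|\hat\xi|^2}\tag{2.1}$$
for all $\xi\neq0$ and all horizontal $h,h'$ of length at most one. In particular $\operatorname{scal}_\varepsilon\ge-C_0$.

For a torus define $P$ and $\rho$ by
$$\langle P\xi,\zeta\rangle=g(\xi_M,\zeta_M),\qquad\rho=\min_{|\xi|=1}|\xi_M|_g.$$
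The function $\rho$ is invariant and Lipschitz. It vanishes exactly where the isotropy group has positive dimension. The metric $g_\varepsilon$ is adapted, with
$$W^{-2}=P^{-1}+\varepsilon^{-2}.\tag{2.2}$$
We write $B_\varepsilon$ for the corresponding term $B_W$.

## 3. Two Eigenvalue Estimates

**Theorem 3.1.** *Let $K=\xi_M\ne0$ and $L=\max|K|$. Suppose that $\mathcal R\ge\kappa$ for some $\kappa\in\mathbb R$. If $\psi\neq0$ satisfies $D\psi=\lambda\psi$ and $\mathcal L_K\psi=ik\psi$, then*
$$\lambda^2\ge\frac{k^2}{L^2}+\frac\kappa2.$$

**Proof.** Since $K$ is divergence free, $D\gamma(K)+\gamma(K)D=\gamma(dK^\flat)-2\nabla_K$. Eliminating $dK^\flat$ by (1.2) gives
$$4\mathcal L_K=2\nabla_K-D\gamma(K)-\gamma(K)D.$$
Let $\|\psi\|=1$, apply this identity to $\psi$, and pair with $\psi$. We get $2|k|\le L(\|\nabla\psi\|+|\lambda|)$. By (1.1), $\|\nabla\psi\|^2\le\lambda^2-\kappa$. Therefore $4k^2/L^2\le2(2\lambda^2-\kappa)$. $\square$

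For example, take any circle action with a nonprojectable spin structure. Then every untwisted eigenvalue satisfies $\lambda^2\ge\frac1{4L^2}+\frac18\min\operatorname{scal}$. Equality occurs on flat tori.

**Theorem 3.2.** *Let $G=S^1$ and $\ell=|K|$. Every eigenvalue of $D$ on $V_k$, $k\ne0$, satisfies*
$$|\lambda|\ge\inf_N\Big(\frac{|k|}\ell-\frac\ell4\,|\gamma(d\omega)|\Big),$$
*where $|\gamma(d\omega)|$ is the pointwise operator norm.*

**Proof.** The operator $\Gamma\mathcal D_k$ is skew-symmetric. For $\psi\in\mathcal C_k$, formula (1.5) therefore gives
$$\operatorname{sign}(k)\operatorname{Re}(\Gamma D\psi,\psi)\ge\int_N\Big(\frac{|k|}\ell-\frac\ell4|\gamma(d\omega)|\Big)|\psi|^2.$$
The left side is at most $\|D\psi\|\,\|\psi\|$, and $\mathcal C_k$ is a core. $\square$

For surfaces of rotation a bound of this kind is due to Kraus [Kr]. In [Am] the operator is squared, which produces a term with $\operatorname{grad}\ell$. Theorem 3.2 shows that the resulting hypothesis in Theorems 3.1, 4.1 and 4.2 of that paper is not needed for convergence or divergence.

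**Corollary 3.3.** *Let $M_\nu$ be spin principal circle bundles over a fixed closed Riemannian manifold $N$, with metrics $\pi^*g_N+\ell_\nu^2\omega_\nu^2$. Assume $\|\ell_\nu\|_\infty\to0$ and $\|\ell_\nu d\omega_\nu\|_\infty\to0$. Then the eigenvalues of weight $k\ne0$ satisfy, uniformly,*
$$|\lambda|\ge|k|/\|\ell_\nu\|_\infty-o(1).$$
*If the spin structures are induced by a fixed one on $N$, the eigenvalues of weight zero converge uniformly to those of $\mathcal D_0$.*

The last statement holds because, for $k=0$, the operator (1.5) differs from $\mathcal D_0$ by a term of norm $o(1)$.

## 4. Group Actions and Collapse

Eigenvalues are repeated according to multiplicity.

**Theorem 4.1.** *Let $G=T$ be a torus, with arbitrary isotropy groups.*

1. *Every eigenvalue of $D_\varepsilon$ on $V_k$ satisfies $\lambda^2\ge|k|^2/\varepsilon^2-C$, with $C$ independent of $k$ and $\varepsilon$. For fixed $k\ne0$ and $j\in\mathbb N$, the $j$-th positive and the $j$-th negative eigenvalue on $V_k$ satisfy*
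$$\lambda^\pm_{j,k}(\varepsilon)=\pm\frac{|k|}\varepsilon+O(\varepsilon)\qquad(\varepsilon\to0).$$

2. *Let the spin structure be projectable. Then $D^N$ is essentially self-adjoint on the compactly supported smooth spinors on $N$, and its spectrum is discrete. Moreover,*
$$\big\|(D_\varepsilon|_{V_0}+i)^{-1}-(\mathcal D_0+i)^{-1}\big\|\le C\varepsilon.$$
*If $\mu_1,\mu_2,\dots$ are the eigenvalues of the operator (1.4), the eigenvalues on $V_0$ can be numbered so that*
$$\lambda_{j,0}(\varepsilon)=\mu_j+O(\varepsilon).$$
*This is uniform in $j$ if all isotropy groups are finite.*

The error terms cannot be improved. For (1) this is seen on flat tori, and for (2) on Heisenberg manifolds [AB, Theorem 3.1].

**Theorem 4.2.** *If $G$ is nonabelian, then for small $\varepsilon$ all eigenvalues of $D_\varepsilon$ satisfy $|\lambda|\ge c/\varepsilon$.*

**Corollary 4.3.** *Some eigenvalue of $D_\varepsilon$ stays bounded as $\varepsilon\to0$ if and only if $G$ is a torus and the spin structure is projectable.*

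We prepare the proof of Theorem 4.1 by two lemmas. The first bounds the zero order term from above. The second bounds the scalar curvature from below.

**Lemma 4.4.** *On $N$ we have $\displaystyle|B_\varepsilon|\le\frac{C\varepsilon}{\rho\sqrt{\rho^2+\varepsilon^2}}$.*

**Proof.** The coframe $e=W\omega$ satisfies $de=Wd\omega+dW\,W^{-1}\wedge e$. Put $U=W^{-1}$. It suffices to bound $Wd\omega$ and $dW\,W^{-1}=-U^{-1}dU$.

Choose the basis $\xi_a$ so that $P$ is diagonal at the given point, with entries $\sigma_a^2$. By (2.2), the eigenvalues of $U$ are $u_a=(\sigma_a^{-2}+\varepsilon^{-2})^{1/2}$, and
$$\beta:=\max_a\frac1{u_a\sigma_a^2}=\frac\varepsilon{\rho\sqrt{\rho^2+\varepsilon^2}}.$$
On horizontal vectors, the components of $P\,d\omega$ are the bounded forms $d\xi_a^\flat$. Hence $|Wd\omega|\le C|WP^{-1}|=C\beta$.

Differentiating (2.2) gives $(u_a+u_b)\,dU_{ab}=-dP_{ab}/(\sigma_a^2\sigma_b^2)$. Let $\sigma_a\le\sigma_b$. Then $|dP_{ab}|\le C\sigma_b$, so $|dU_{ab}|\le C\beta/\sigma_b$. Since $u_a^{-1}\le u_b^{-1}\le\sigma_b$, all entries of $U^{-1}dU$ are bounded by $C\beta$. $\square$

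**Lemma 4.5.** *If the spin structure is projectable, then $\displaystyle\operatorname{scal}_\varepsilon+C_0+1\ge\frac c{\rho^2+\varepsilon^2}$ on $M$.*

**Proof.** Suppose not. Then there are $x_\nu\to x$ and $\varepsilon_\nu$ such that $\delta_\nu:=(\rho(x_\nu)^2+\varepsilon_\nu^2)^{1/2}$ satisfies
$$\delta_\nu\to0,\qquad\delta_\nu^2\,(\operatorname{scal}_{\varepsilon_\nu}(x_\nu)+C_0)\to0.\tag{4.1}$$
We pass to subsequences freely. For a sequence $\xi_\nu$, the vector $\hat\xi_\nu$ is formed at $(x_\nu,\varepsilon_\nu)$. Thus $|\hat\xi_\nu|\ge\delta_\nu|\xi_\nu|$, with equality for suitable unit vectors.

Use normal coordinates of $g$ at $x$. The vertical and horizontal spaces converge to orthogonal complements $\mathcal V,\mathcal H\subset T_xM\oplus\mathfrak t$. Let $\mathfrak k$ be the isotropy algebra of $x$. Write $T_xM=F\oplus\mathbb C^m$ so that
$$\xi_M(y,z)=(0,iw_1(\xi)z_1,\dots,iw_m(\xi)z_m)\qquad(\xi\in\mathfrak k),$$
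with nonzero linear forms $w_j$. Write the $j$-th complex coordinate of $x_\nu$ as $r_{j,\nu}u_{j,\nu}$, where $r_{j,\nu}\ge0$ and $u_{j,\nu}$ is a unit vector in the $j$-th factor. We may assume $u_{j,\nu}\to u_j$ and $r_{j,\nu}/\delta_\nu\to r_j\in[0,\infty]$.

Split $\xi=\xi'+\xi''$ according to $\mathfrak t=\mathfrak k\oplus\mathfrak k^\perp$. As $T$ is abelian, $\xi''\mapsto\xi''_M(x)$ is an injective map into $F$. So for large $\nu$,
$$|\xi''|\le C\,\big|F\text{-component of }\xi_M(x_\nu)\big|.\tag{4.2}$$
If $\hat\xi_\nu$ is bounded, then $\xi''_\nu$ is bounded, and the $\mathbb C^m$-component of $(\xi''_\nu)_M(x_\nu)$ tends to zero. Also $(\xi'_\nu)_M(x_\nu)$ is Euclidean orthogonal to $u_{j,\nu}$. Hence $(u_j,0)\in\mathcal H$ for every $j$.

Call $\xi\in\mathfrak k$ *short* if it is a subsequential limit of elements $\xi_\nu\in\mathfrak k$ with $|\hat\xi_\nu|=O(\delta_\nu)$. Applying (4.2) to unit vectors with $|\hat\xi_\nu|=\delta_\nu$ shows that there is a nonzero short element. Let $J$ be the set of those $j$ for which $w_j$ is nonzero on some short element. The action is effective, so $J\neq\emptyset$. Clearly $r_j<\infty$ for $j\in J$.

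Let $j\in J$, and let $\xi$ be short with $w_j(\xi)\neq0$. By (2.1) and (4.1), the form $d\xi^\flat$ at $x$ vanishes on $\mathcal H\times\mathcal H$. Since $d\xi^\flat(u_j,\cdot)=2w_j(\xi)\langle iu_j,\cdot\rangle$, we get $(iu_j,0)\in\mathcal V$. So there are $\zeta_\nu\in\mathfrak t$ with
$$\hat\zeta_\nu/\delta_\nu\to(iu_j,0).$$
By (4.2), $\zeta''_\nu=o(\delta_\nu)$, so we may take $\zeta_\nu\in\mathfrak k$. The $\zeta_\nu$ are bounded and subconverge to a short element $\zeta$. Furthermore,
$$w_j(\zeta_\nu)\frac{r_{j,\nu}}{\delta_\nu}\to1,\qquad w_l(\zeta_\nu)\frac{r_{l,\nu}}{\delta_\nu}\to0\quad(l\ne j).$$
The first relation gives $w_j(\zeta)r_j=1$. As $j\in J$ was arbitrary, $r_l>0$ for all $l\in J$. The second relation now gives $w_l(\zeta)=0$ for $l\in J\setminus\{j\}$. For $l\notin J$ this holds because $\zeta$ is short.

Rescale $\zeta$ so that $w_j(\zeta)=1$. For $0\le t\le2\pi$, the isometries $\exp(t\zeta)$ rotate one plane in $T_xM$ once and fix its orthogonal complement. Thus $\exp(2\pi\zeta)$ is the identity of $M$, so $2\pi\zeta\in\Lambda$. But this element acts by $-1$ on the spinors at $x$. This contradicts projectability. $\square$

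**Proof of Theorem 4.1 (1).** For $k\ne0$, the lower bound is Theorem 3.1 applied to $g_\varepsilon$ and $\xi=k/|k|$. Here $L\le\varepsilon$, and $\mathcal R\ge-C$ by (2.1).

Fix $k\ne0$. The involution $\Gamma_k=i\gamma(k/|k|)$ anticommutes with $\mathcal D_k$. Both its eigenbundles are nonzero, because $n\ge1$. By Lemma 1.1, (2.2) and Lemma 4.4, on each compact subset of $N$ we have
$$D_\varepsilon=\mathcal D_k+\frac{|k|}\varepsilon\Gamma_k+O(\varepsilon),$$
with an error of order zero. Let $\phi$ range over a fixed $j$-dimensional subspace of $\mathcal C_k$ on which $\Gamma_k=\pm1$, and put
$$\psi=\phi\pm\frac\varepsilon{2|k|}\mathcal D_k\phi.$$
Then $\|(D_\varepsilon\mp|k|/\varepsilon)\psi\|\le C_{j,k}\,\varepsilon\|\psi\|$. So at least $j$ eigenvalues lie within $C_{j,k}\,\varepsilon$ of $\pm|k|/\varepsilon$. Together with the lower bound this proves (1). $\square$

**Proof of Theorem 4.1 (2).** Lemma 4.5 and (1.1) give the Hardy inequality
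$$\big\|(\rho^2+\varepsilon^2)^{-1/2}\psi\big\|\le C\|(D_\varepsilon\pm i)\psi\|,\qquad\psi\in\mathcal C_0.\tag{4.3}$$
On $\mathcal C_0$ we have $D_\varepsilon=\mathcal D_0+B_\varepsilon$. Letting $\varepsilon\to0$ for fixed $\psi$, we obtain
$$\|\psi/\rho\|\le C\|(\mathcal D_0\pm i)\psi\|.\tag{4.4}$$

To prove essential self-adjointness, let $\phi\in L^2$ be orthogonal to $(\mathcal D_0\pm i)\mathcal C_0$. For small $\delta>0$ let $\chi$ be $0$ where $\rho\le\delta^2$, be $1$ where $\rho\ge\delta$, and be affine in $\log\rho$ in between. Take $\varepsilon=\delta^3$. By Lemma 4.4,
$$\sqrt{\rho^2+\varepsilon^2}\,\big(|d\chi|+\chi|B_\varepsilon|\big)\le C/|\log\delta|.$$
For $\psi\in\mathcal C_0$, the spinor $\chi\psi$ is Lipschitz with compact support, so it lies in the domain of the closure of $\mathcal D_0$. We have
$$\chi(D_\varepsilon\pm i)\psi=(\mathcal D_0\pm i)(\chi\psi)-\gamma(d\chi)\psi+\chi B_\varepsilon\psi.$$
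Pairing with $\phi$ and using (4.3) gives
$$|(\chi\phi,(D_\varepsilon\pm i)\psi)|\le\frac C{|\log\delta|}\|\phi\|\,\|(D_\varepsilon\pm i)\psi\|.$$
The space $(D_\varepsilon\pm i)\mathcal C_0$ is dense by Lemma 1.1. Hence $\|\chi\phi\|\le C\|\phi\|/|\log\delta|$, and $\delta\to0$ yields $\phi=0$. So $\mathcal D_0$ is essentially self-adjoint, and by (1.4) so is $D^N$.

Let $R_\varepsilon$ and $R_0$ be the two resolvents in the statement. For $\psi,\phi\in\mathcal C_0$,
$$\big((R_0-R_\varepsilon)(\mathcal D_0+i)\psi,\,(D_\varepsilon-i)\phi\big)=(B_\varepsilon\psi,\phi).\tag{4.5}$$
By Lemma 4.4, (4.3) and (4.4), the right side has absolute value at most $C\varepsilon\|(\mathcal D_0+i)\psi\|\,\|(D_\varepsilon-i)\phi\|$. By density, $\|R_0-R_\varepsilon\|\le C\varepsilon$.

The $R_\varepsilon$ are compact, so $R_0$ is compact and the spectrum is discrete. Norm convergence preserves the total multiplicity near each isolated eigenvalue. Since the resolvents are normal, their spectra lie within $C\varepsilon$ of each other. This gives $\lambda_{j,0}=\mu_j+O(\varepsilon)$. If all isotropy groups are finite, then $\rho\ge c$ and $\|B_\varepsilon\|\le C\varepsilon$, so the estimate is uniform in $j$. $\square$

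Theorem 4.2 is a quantitative form of the theorem of Lawson and Yau [LY], which is approached through Cheeger deformations in [CSS]. We include an argument that gives the rate.

**Proof of Theorem 4.2.** By (1.1) it suffices to show $\operatorname{scal}_\varepsilon+C_0\ge c/\varepsilon^2$ for small $\varepsilon$. Otherwise there are $\varepsilon_\nu\to0$ and $x_\nu\to x$ with $\varepsilon_\nu^2(\operatorname{scal}_{\varepsilon_\nu}(x_\nu)+C_0)\to0$. Let $\mathcal V$ and $\mathcal H$ be limit spaces as above, and put $\mathfrak k=\{\xi:(0,\xi)\in\mathcal V\}$.

The elements of $\mathfrak k$ are the limits of sequences $\xi_\nu$ with $(\xi_\nu)_M(x_\nu)=o(\varepsilon_\nu)$. This property passes to brackets, since $|[\xi,\zeta]_M|\le C(|\xi||\zeta_M|+|\zeta||\xi_M|)$. So $\mathfrak k$ is a subalgebra. Its orthogonal complement $\mathfrak m$ is the projection of $\mathcal H$ to $\mathfrak g$, and $[\mathfrak m,\mathfrak m]=0$ by (2.1). Invariance of the inner product now shows that $\mathfrak m$ is central. Hence $\mathfrak s:=[\mathfrak g,\mathfrak g]=[\mathfrak k,\mathfrak k]$. Brackets of approximating sequences give bases of $\mathfrak s$ that converge to a basis. Therefore $\xi_M(x_\nu)=o(\varepsilon_\nu)|\xi|$ uniformly for $\xi\in\mathfrak s$.

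Fix $0\ne\xi\in\mathfrak s$. Then $\xi_M(x)=0$, and $d\xi^\flat$ vanishes on $\mathcal H\times\mathcal H$ by (2.1). If $|\hat\zeta_\nu|\le1$, then $|\zeta_\nu|\le1/\varepsilon_\nu$, and at $x_\nu$
$$\nabla_{(\zeta_\nu)_M}\xi_M=\nabla_{\xi_M}(\zeta_\nu)_M+[(\zeta_\nu)_M,\xi_M]=o(\varepsilon_\nu)|\zeta_\nu|\to0.$$
So $d\xi^\flat$ also vanishes when one argument comes from $\mathcal V$. Thus the Killing field $\xi_M$ and its covariant derivative vanish at $x$. Then $\xi_M=0$, contrary to effectiveness. $\square$

**Example 4.6.** Uniformity in $j$ can fail if there are fixed points. Let $S^1$ act on the round $S^4\subset\mathbb C^2\times\mathbb R$ by scalar multiplication on $\mathbb C^2$. The spin structure is projectable. We have $N=(0,\pi)\times S^2(\frac12)$ with $g_N=dt^2+\sin^2t\,g_{S^2(1/2)}$, and
$$W=f\sin t,\qquad f=\varepsilon(\varepsilon^2+\sin^2t)^{-1/2}.$$
The form $d\omega$ is twice the area form of $S^2(\frac12)$, and the Dirac eigenvalues of this sphere are $\pm2,\pm4,\dots$. Separation of variables splits (1.5), for $k=0$, into the operators
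$$\begin{pmatrix}0&-\partial_t+b\\ \partial_t+b&0\end{pmatrix},\qquad b=\frac{\mu\pm f/2}{\sin t},\quad\mu=2,4,\dots$$

For $f\equiv0$ these operators also occur in the decomposition of the round $S^3$. So $\operatorname{spec}\mathcal D_0\subset\mathbb Z+\frac12$. For $f\equiv1$ they come from the round $S^4$ and have integer eigenvalues. For fixed $\varepsilon$, the function $(1-f)/\sin^2t$ is smooth on $[0,\pi]$. Hence the potentials $b^2\pm b'$ of the squared operators differ from those for $f\equiv1$ by bounded functions. By the min-max principle, the distance from $\mathbb Z$ of the large eigenvalues in each block tends to zero. Thus $\sup_j|\lambda_{j,0}(\varepsilon)-\mu_j|\ge\frac12$ for every $\varepsilon$ and every numbering.

## 5. Arbitrary Shortening of Circle Orbits

Let $G=S^1$, so that $\rho=|K|_g$. A *shortening* of $g$ is an adapted metric
$$g'=\pi^*g_N+\ell^2\omega^2\quad\text{with}\quad\ell\le\rho.$$
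Let $D'$ be its Dirac operator and $L=\max\ell$. No constant in this section depends on the function $\ell$.

**Theorem 5.1.** *Let $g'$ be any shortening of $g$.*

1. *The eigenvalues of $D'$ on $V_k$ satisfy $\lambda^2\ge k^2/L^2+\frac18\min\operatorname{scal}_{g'}-C$. If there are no fixed points, they also satisfy $|\lambda|\ge|k|/L-CL$.*
2. *If the spin structure is projectable, then, with or without fixed points,*
$$\big\|(D'|_{V_0}+i)^{-1}-(\mathcal D_0+i)^{-1}\big\|\le CL.$$
*In particular $\lambda_{j,0}=\mu_j+O(L)$ as $L\to0$.*

For (2) we have no control of the scalar curvature of $g'$. Instead we show that the zero order term $Z=\frac i4\rho\,\Gamma\gamma(d\omega)$ of $g$ itself has relative bound less than one.

**Lemma 5.2.** *In the projectable case there is $\theta<1$ such that $\|Z\psi\|^2\le\theta\|\mathcal D_0\psi\|^2+C\|\psi\|^2$ for all $\psi\in\mathcal C_0$.*

**Proof.** At each point of $M_0$ write, in a suitable orthonormal coframe,
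$$\rho^2d\omega=dK^\flat|_{K^\perp}=2\sum_jb_j\,e^{2j-1}\wedge e^{2j},\qquad b_1\ge b_2\ge\dots\ge0.$$
Missing terms are read as zero. Then $|Z|\le\sum b_j/2\rho$, and O'Neill's formula gives $\operatorname{scal}_N\ge6\sum b_j^2/\rho^2-C$. By (1.1) on $N$ and Kato's inequality, it suffices to prove for $u=|\psi|$ that
$$\frac14\int_N\Big(\sum b_j\Big)^2\frac{u^2}{\rho^2}\le\theta\int_N\Big(|du|^2+\frac32\sum b_j^2\,\frac{u^2}{\rho^2}\Big)+C\int_Nu^2.\tag{5.1}$$
Localizing by an invariant partition of unity with $\sum\chi_\alpha^2=1$ changes only $C$. Away from the fixed points (5.1) is trivial. So we may assume that $u$ is supported in a small ball about a fixed point. Below, $o(1)$ refers to the radius of this ball.

Let $w_1\ge\dots\ge w_m>0$ be the rotation numbers at the fixed point. Effectiveness and projectability force $m\ge2$. In normal coordinates $\rho=(1+o(1))\rho_0$, where $\rho_0^2=\sum w_j^2r_j^2$ and $r_j=|z_j|$. Put
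$$Y=\sum_{j\ge2}w_jr_j\partial_{r_j},\qquad t=\max\Big\{0,\ \sum_{j\ge2}w_j-\tfrac32w_2\Big\}.$$
In the Euclidean metric $|Y|\le\rho_0$. If $t>0$, then
$$\operatorname{div}\frac Y{\rho_0^3}=\frac1{\rho_0^3}\Big(2\sum_{j\ge2}w_j-3\sum_{j\ge2}\frac{w_j^3r_j^2}{\rho_0^2}\Big)\ge\frac{2t}{\rho_0^3}.$$
Multiplying by $u^2$, integrating by parts and using the Cauchy–Schwarz inequality gives $t^2\int u^2\rho_0^{-3}\le\int|du|^2\rho_0^{-1}$. The measure of $N$ corresponds to $d\mathrm{vol}_g/2\pi\rho$. Therefore
$$t^2\int_N\frac{u^2}{\rho^2}\le(1+o(1))\int_N|du|^2.\tag{5.2}$$

The eigenvalues of the Hermitian endomorphism $i\nabla K$ interlace with those of its compression to $K^\perp$. So $w_{j+1}-o(1)\le b_j\le w_j+o(1)$, and
$$\sum b_j\le b_1+b_2+t+\tfrac12w_2+o(1)\le t+\tfrac32b_1+b_2+o(1).$$
Since $b_1\ge w_2-o(1)$ is bounded away from zero, the Cauchy–Schwarz inequality yields
$$\Big(\sum b_j\Big)^2\le\Big(1+\tfrac32+\tfrac23+o(1)\Big)\Big(t^2+\tfrac32b_1^2+\tfrac32b_2^2\Big).$$
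Together with (5.2) this proves (5.1) for any $\theta>19/24$. $\square$

**Proof of Theorem 5.1.** Part (1) follows from Theorems 3.1 and 3.2 applied to $g'$, since $d\omega$ is bounded when there are no fixed points.

By (1.5), $D'=\mathcal D_0+(\ell/\rho)Z$ on $\mathcal C_0$. As $\ell\le\rho$, Lemma 5.2 gives
$$\|D'\psi\|\ge(1-\sqrt\theta)\|\mathcal D_0\psi\|-C\|\psi\|.$$
So (4.4) holds with $D'$ in place of $\mathcal D_0$. We also have $|(\ell/\rho)Z|\le CL/\rho^2$. The identity (4.5) for $D'$ now proves (2). $\square$

## 6. Small Eigenvalues for a Nonprojectable Spin Structure

Let $S^1$ act on the round $S^5\subset\mathbb C^3$ by $(e^{2it}z_1,e^{it}z_2,z_3)$, and let $E$ be trivial. The rotation numbers at the fixed circle have odd sum, so the spin structure is nonprojectable.

**Theorem 6.1.** *For every $\eta>0$ there is a shortening of the round metric with $L\le\eta$ whose Dirac operator has an eigenvalue in $(-\eta,\eta)$.*

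In (1.5), shortening the orbits increases the "mass" $k/\ell$. We shall see that many small bumps of mass can imitate a mass that takes different values on the two eigenbundles of $\Gamma$. Iteration makes the ratio of these values arbitrarily large. The use of small obstacles follows the homogenization method of Cioranescu and Murat [CM], and the filling by balls follows Hashin and Shtrikman [HS]. For planar Dirac operators see [KL], where the limit is an ordinary mass.

We begin on $\mathbb R^4$. Let $\gamma_1,\dots,\gamma_4$ be the horizontal Clifford matrices, and put $\alpha_j=\Gamma\gamma_j$ and $\alpha(x)=\sum x_j\alpha_j$. The $\alpha_j$ are Hermitian involutions which anticommute with each other and with $\Gamma$. Since $\dim M=5$, we have $\alpha_1\alpha_2\alpha_3\alpha_4=\pm\Gamma$. The operator $A_0=\sum\alpha_j\partial_j$ has the fundamental solution
$$\mathcal G(x)=\frac{\alpha(x)}{2\pi^2|x|^4}.$$

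**Lemma 6.2.** *There are $0\le m\in C_c^\infty(\mathbb R^4)$ and $c_0,\sigma>0$ with the following property. For every $s\in\mathbb R$ there is a smooth matrix function $\Phi_s$ with $(A_0+me^{s\Gamma})\Phi_s=0$ and, as $|x|\to\infty$,*
$$\Phi_s(x)=1-c_0\,\mathcal G(x)e^{(s+\sigma)\Gamma}+O(|x|^{-4}),\qquad\partial\Phi_s=O(|x|^{-4}).$$

**Proof.** Since $e^{s\Gamma/2}(A_0+m)e^{s\Gamma/2}=A_0+me^{s\Gamma}$, we can take $\Phi_s=e^{-s\Gamma/2}\Phi_0e^{s\Gamma/2}$. So let $s=0$.

For small $m$, the Neumann series solves $\Phi_0=1-\mathcal G*(m\Phi_0)$ in $L^\infty$. The solution is smooth. It satisfies $\Phi_0=1-\mathcal G\,\Theta+O(|x|^{-4})$ and $\partial\Phi_0=O(|x|^{-4})$, where $\Theta=\int m\Phi_0=\sum_{j\ge0}(-1)^j\Theta_j$ and
$$\Theta_j=\int m(x_0)\cdots m(x_j)\,\mathcal G(x_0-x_1)\cdots\mathcal G(x_{j-1}-x_j).$$
Suppose that $m$ is even. Then $\Theta_j=0$ for odd $j$. For even $j$, reversing the order of the variables shows that $\Theta_j$ is Hermitian. It is also a real linear combination of even products of the $\alpha_l$. Hence $\Theta=a+b\Gamma$ with real $a$ and $b$. The first contribution to $b$ comes from $\Theta_4$. It is a nonzero multiple of
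$$I(m)=\int m(x_0)\cdots m(x_4)\,\frac{\det(x_0-x_1,\dots,x_3-x_4)}{|x_0-x_1|^4\cdots|x_3-x_4|^4}.$$

The determinant is alternating in the five points. So the symmetrized kernel is a nonzero constant times the determinant times
$$\sum_{\tau\in\mathfrak S_5}\operatorname{sign}(\tau)\prod_{j=1}^4y_{\tau(j-1)\tau(j)},\qquad y_{pq}=|x_p-x_q|^{-4}.$$
Each monomial arises from exactly two permutations. They differ by the reversal of five letters, which is even, so the polynomial is not zero. The ten edge lengths of a nondegenerate simplex in $\mathbb R^4$ vary in an open set. Thus the symmetrized kernel is not zero, and by polarization $I(m)\ne0$ for some $m\ge0$.

Replace $m$ by $m(x-v)+m(-x-v)$. As $|v|\to\infty$, the value of $I$ tends to $2I(m)$. So $m$ may be taken even. A reflection changes the sign of $I$, so we may also prescribe this sign. Finally replace $m$ by $tm$. Then $a=t\int m+O(t^3)$ and $b=c_1t^5+O(t^7)$ with $c_1>0$. For small $t>0$ we have $a>b>0$, which means $\Theta=c_0e^{\sigma\Gamma}$ with $c_0,\sigma>0$. $\square$

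We return to $S^5$ and take $k=\frac12$. Put
$$A=\Gamma\mathcal D_k,\qquad Q=\frac k\rho+\frac{i\rho}4\gamma(d\omega).$$
For the round metric, $\Gamma D=A+Q$ on $V_k$. Let $U\subset N$ be open and relatively compact.

**Lemma 6.3.** *Let $s\in\mathbb R$, $0\le q\in C_c^\infty(U)$ and $\psi\in C_c^\infty(U,S_k)$. There are $0\le q_\nu\in C_c^\infty(U)$ and $\psi_\nu\in C_c^\infty(U,S_k)$ such that $\operatorname{vol}(\operatorname{supp}q_\nu)\to0$ and, in $L^2$,*
$$\psi_\nu\to\psi,\qquad(A+Q+q_\nu e^{s\Gamma})\psi_\nu\to(A+Q+qe^{(s+\sigma)\Gamma})\psi.$$

**Proof.** Constants may depend on $s$, $q$, $\psi$ and $U$. By Vitali's theorem, finitely many disjoint closed balls of radius at most $1/\nu$, contained in $\{q>0\}$, cover this set up to volume $1/\nu$. Outside the balls put $q_\nu=0$ and $\psi_\nu=\psi$.

Consider one ball, with center $p$ and radius $h$. Use normal coordinates and radially parallel frames. Then $\Gamma$ is constant and $A=A_0+O(|x|)\partial+O(1)$. Define $\delta$ by
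$$\frac{2c_0\delta^3}{\pi^2h^4}=q(p),$$
so that $\delta/h\le Ch^{1/3}$. On the ball put
$$q_\nu=\delta^{-1}m(x/\delta),\qquad\zeta=1-\frac{|x|^4}{h^4},\qquad\Psi=1+\zeta\,(\Phi_s(x/\delta)-1),\qquad\psi_\nu=\Psi\psi.$$
For large $\nu$, the support of $q_\nu$ lies inside the ball and fills a fraction $O(h^{4/3})$ of it. Since $\Psi=1$ on the boundary, $\psi_\nu$ is Lipschitz.

Let $\vartheta=(1+|x|/\delta)^{-1}$. Lemma 6.2 gives $|\Psi-1|+|x||\partial\Psi|\le C\vartheta$. We have $\alpha(\operatorname{grad}\zeta)\,\mathcal G(x)=-2/(\pi^2h^4)$, and therefore
$$(A_0+q_\nu e^{s\Gamma})\Psi=(1-\zeta)q_\nu e^{s\Gamma}+\alpha(\operatorname{grad}\zeta)(\Phi_s(x/\delta)-1)=q(p)e^{(s+\sigma)\Gamma}+O(\vartheta).$$
It follows that on the ball
$$(A+Q+q_\nu e^{s\Gamma})\psi_\nu=(A+Q+qe^{(s+\sigma)\Gamma})\psi+O(\vartheta+h).$$
The mean of $\vartheta^2$ over the ball is $O(\delta^2/h^2)=O(\nu^{-2/3})$. Outside the balls the error is bounded and vanishes off a set of volume at most $1/\nu$. This proves both limits. Finally, for each $\nu$ replace $\psi_\nu$ by a sufficiently close smooth approximation in $H^1$. $\square$

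**Proof of Theorem 6.1.** Let $p\in N$ be the orbit of a point $(0,z_2,z_3)$ with $0<\rho(p)=|z_2|<\eta/2$. Choose a neighborhood $U$ of $p$ as above, contained in $\{\rho<\eta/2\}$. At $p$ we have $\rho^2d\omega=4\,dx_1\wedge dy_1$, where $z_1=x_1+iy_1$. Hence
$$Q(p)=\frac1{\rho(p)}\Big(\frac12+i\gamma_1\gamma_2\Big).$$
The matrix $\gamma_1\gamma_3$ commutes with $\Gamma$ and anticommutes with $\gamma_1\gamma_2$. So $Q(p)$ has the eigenvalue $-1/(2\rho(p))$ on the subspace where $\Gamma=-1$.

Choose a smooth real function $\varphi$ with $|d\varphi|^2(p)=1/(2\rho(p))$. Extend a corresponding eigenvector and cut it off close to $p$. This gives $\chi\in C_c^\infty(U,S_k)$ with
$$\Gamma\chi=-\chi,\qquad\|(|d\varphi|^2+Q)\chi\|<\tfrac\eta2\|\chi\|.$$
Let $0\le q\in C_c^\infty(U)$ be $1$ on the support of $\chi$. For $j\in\mathbb N$ put $R=e^{j\sigma/2}$ and
$$\psi_-=e^{iR\varphi}\chi,\qquad\psi_+=-R^{-2}A\psi_-,\qquad\psi=\psi_-+\psi_+.$$
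Then $\Gamma\psi_\pm=\pm\psi_\pm$ and $\psi_+=O(1/R)$. Using $A^2=-\mathcal D_k^2$, we find
$$(A+Q+qe^{j\sigma\Gamma})\psi=R^{-2}\mathcal D_k^2\psi_-+Q\psi+R^{-2}\psi_-=e^{iR\varphi}(|d\varphi|^2+Q)\chi+O(1/R).$$
So for large $j$,
$$\|(A+Q+qe^{j\sigma\Gamma})\psi\|<\eta\|\psi\|.\tag{6.1}$$

By Lemma 6.3, if some pair $(q,\psi)$ satisfies (6.1) for $j$, then some pair satisfies it for $j-1$. We descend to $j=1$ and apply the lemma once more. This gives $q_\nu\ge0$ and $\psi_\nu\to\psi\ne0$ with $\operatorname{vol}(\operatorname{supp}q_\nu)\to0$ and
$$\lim_\nu\|(A+Q+q_\nu)\psi_\nu\|<\eta\|\psi\|.$$

Choose a smooth function $f$ with $f(t)=t$ for $t\le\eta/2$ and $0<f(t)\le\min(t,\eta)$ for $t>0$. Define $\ell_\nu$ by
$$\frac k{\ell_\nu}=\frac k{f(\rho)}+q_\nu.$$
The metric $g+(\ell_\nu^2-\rho^2)\omega^2$ equals $g$ near the fixed circle, and $\omega$ is smooth off that circle. So it is a shortening with $L\le\eta$. By (1.5), its Dirac operator $D'_\nu$ satisfies
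$$\Gamma D'_\nu\psi_\nu=(A+Q+q_\nu)\psi_\nu+\tfrac i4(\ell_\nu-\rho)\gamma(d\omega)\psi_\nu.$$
On $U$, the coefficient in the last term is uniformly bounded and vanishes off $\operatorname{supp}q_\nu$. Since $\psi_\nu$ converges in $L^2$, this term tends to zero. Hence $\|D'_\nu\psi_\nu\|<\eta\|\psi_\nu\|$ for large $\nu$, and $D'_\nu$ has an eigenvalue in $(-\eta,\eta)$. $\square$
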